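\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{Classification of Successively Refinable Sources via Likelihood--Ratio Martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which real memoryless sources are successively refinable under the distortion measure $|x-y|^r$. For squared error, they are exactly the Gaussian sources and the sources that take two values. For every other $r>1$, only the two--valued sources remain. No assumption is made beyond a finite $r$th moment. For absolute error, the Laplacian source is the only one without atoms. Thus, the two continuous examples given by Equitz and Cover in 1991 are the only ones in the whole range $r\ge1$. We also show that a random vector with a density is successively refinable under squared error only if it is Gaussian. For a scalar source with a density and squared error, refinement without rate loss fails on an open dense set of distortion pairs wherever the Shannon lower bound is not tight.
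\end{abstract}

\section{Introduction}

A source is successively refinable if an optimal coarse description of it can always be extended to an optimal finer one. For such a source, progressive transmission costs nothing. Koshelev \cite{Koshelev80} and Equitz and Cover \cite{EC91} showed that this happens exactly when the optimal test channels can be arranged in a Markov chain. Rimoldi \cite{Rimoldi94} found the full rate region, and general alphabets were treated in \cite{Effros99}, \cite{KT19}.

The Markov criterion does not tell us which sources satisfy it, since optimal test channels are rarely known. Equitz and Cover verified it for the Gaussian source with squared error, the Laplacian source with absolute error, and discrete sources with Hamming distortion. They also exhibited a ternary source, due to Gerrish, for which it fails. Chow and Berger \cite{CB97} later found continuous counterexamples among the symmetric Gaussian mixtures.

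The general results on squared error have gone in the opposite direction. Lastras and Berger \cite{LB01} proved that every source can be refined with a loss of at most half a bit per sample, and Feng and Effros \cite{FE03} sharpened their bounds. Bounds of this kind leave open whether zero loss is common or exceptional. To the best of our knowledge, the class of successively refinable sources has not been identified for squared error or for any other power of the error.

In this paper, we identify this class. For $r>1$, a real source is successively refinable under $|x-y|^r$ if and only if it takes two values, or $r=2$ and it is Gaussian. This covers discrete, absolutely continuous, singular and mixed sources. For $r=1$, a source without atoms is successively refinable if and only if it is Laplacian. For squared error we also give a vector version, a version for individual distortion levels, and a stability statement.

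Our starting point is the family of channels
\begin{equation}
\label{channel}
w_s(\dd y|x)=\frac{q(\dd y)\,e^{-s|x-y|^r}}{Z_s(x)},\qquad
Z_s(x)=\int q(\dd y)\,e^{-s|x-y|^r}.
\end{equation}
Merhav \cite{Merhav10} studied rate and distortion as integrals over $s$ of a minimum mean square error (MMSE) associated with these channels, and suggested successive refinement as a direction for further work. There, $q$ is fixed while $s$ varies. Here, $q$ is optimal for each $s$, and $s$ plays the role of time. Successive refinability then says that all likelihood ratios of (\ref{channel}) are martingales. We show that this requirement determines the source, without ever computing $q$.

Section II fixes the notation. Section III states and discusses the results, Section IV gives examples, and Section V concludes. The proofs are in the Appendix.

\section{Notation Conventions}

The source is memoryless. Its generic letter $X$ is a non--constant random variable with law $P$, closed support $\calX$, and $\bE|X|^r<\infty$, where $r\ge1$. It is real, except where we say that it takes values in $\reals^n$, in which case $|\cdot|$ is the Euclidean norm. Reproductions range over the whole space. Logarithms are natural. The rate--distortion function is
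\[
R(D)=\min\{I(X;Y):\ \bE|X-Y|^r\le D\}.
\]
It is finite, convex and strictly decreasing on $(0,D_{\max}]$, where $D_{\max}=\min_y\bE|X-y|^r$.

For $0<D_2<D_1<D_{\max}$, the rate loss of two--stage coding is \cite{Rimoldi94}, \cite{Effros99}
\[
L(D_1,D_2)=\min\max\{I(X;Y_1)-R(D_1),\ I(X;Y_1,Y_2)-R(D_2)\},
\]
where the minimum is over $(Y_1,Y_2)$ with $\bE|X-Y_i|^r\le D_i$. Both minima above are attained, because bounded distortion makes the joint laws tight, and mutual information and distortion are weakly lower semicontinuous. For the same reason, $L$ is lower semicontinuous.

The pair $(D_1,D_2)$ is {\it refinable} if $L(D_1,D_2)=0$. Equivalently, there is a Markov chain $X\to Y_2\to Y_1$ in which $Y_i$ attains $R(D_i)$. Following \cite{EC91}, the source is {\it successively refinable} if all pairs are refinable.

For $s>0$, we call $Y$, and also its law $q$, {\it $s$--optimal} if $Y$ minimizes $I(X;Y)+s\bE|X-Y|^r$. Any $Y$ that attains $R(D)$ is $s$--optimal whenever $-s$ is a supporting slope of $R$ at $D$. We use the classical optimality conditions \cite{Berger71}, \cite{Csiszar74}. They state that the $s$--optimal laws are the maximizers of $\bE\ln Z_s(X)$ over $q$, that the associated channel is (\ref{channel}), and that
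\begin{equation}
\label{kkt}
c_s(y):=\int e^{-s|x-y|^r}\lambda_s(\dd x)\le1\quad\mbox{for all }y,\qquad
\lambda_s(\dd x):=\frac{P(\dd x)}{Z_s(x)},
\end{equation}
with equality for $q$--almost every $y$. We write $q_s$ for an $s$--optimal law, which need not be unique.

\section{Successive Refinability: Main Results and Discussion}

Our main result is the following classification. A Laplacian source is one with density $\frac{\theta}{2}e^{-\theta|x-m|}$, for some $\theta>0$ and $m\in\reals$.

\begin{theorem}
\label{main}
Let $X$ be a real source and let the distortion measure be $|x-y|^r$.
\begin{itemize}
\item[(a)] For $r=2$, $X$ is successively refinable if and only if it is Gaussian or takes two values.
\item[(b)] For $r>1$, $r\ne2$, $X$ is successively refinable if and only if it takes two values.
\item[(c)] For $r=1$, if $X$ has no atoms, then it is successively refinable if and only if it is Laplacian.
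\end{itemize}
\end{theorem}

The remaining results concern squared error. We say that $\calX\subset\reals^n$ is a {\it set of uniqueness} if no nonzero entire function on $\mathbb{C}^n$ vanishes on it. This holds whenever $P$ has an absolutely continuous component. For $n=1$, it holds whenever $\calX$ has a finite accumulation point.

\begin{theorem}
\label{vector}
Let $r=2$, and let the support of $X\in\reals^n$ be a set of uniqueness. Then $X$ is successively refinable if and only if it is Gaussian.
\end{theorem}

For a real source, let $D_c$ be the largest $v\ge0$ such that $P$ is the convolution of some law with $\mathcal{N}(0,v)$. This is the distortion up to which the Shannon lower bound is tight.

\begin{theorem}
\label{local}
Let $r=2$, and let the support of the real source $X$ be a set of uniqueness. Every pair with $D_2<D_1\le D_c$ is refinable. On the other hand, for every $D_2$, the set of $D_1>\max\{D_2,D_c\}$ for which $(D_1,D_2)$ is refinable is nowhere dense.
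\end{theorem}

\begin{corollary}
\label{stable}
Let $r=2$. For all $K,\epsilon>0$ there is $\delta>0$ with the following property. If $\bE X=0$, $\bE X^2=1$, $\bE X^4\le K$ and $L(D_1,D_2)\le\delta$ for all pairs, then $X$ is within quadratic Wasserstein distance $\epsilon$ of a Gaussian or two--valued source.
\end{corollary}

\medskip\noindent
{\it Some Technical Comments}\medskip

The new content lies in the converse statements. The Gaussian and Laplacian examples are from \cite{EC91}, and the first assertion of Theorem \ref{local} is the usual splitting of Gaussian noise. The refinability of two--valued sources is elementary and we do not claim it as new. Our proof of it uses convex envelopes in the manner of \cite{WW75}. A related criterion for the information bottleneck appears in \cite{CVP23}.

Corollary \ref{stable} follows by compactness. For this it is essential that Theorem \ref{main} has no regularity hypothesis, since a limit of smooth sources can be arbitrary.

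\medskip\noindent
{\it Why the Martingale Property Is So Restrictive}\medskip

For $r>1$ there are three obstructions.

The first excludes gaps in the support. An error of size $a+b$ in the coarse reproduction has probability about $e^{-s(a+b)^r}$. If the coarse reproduction is generated from a slightly finer one, the same error can be made in two steps. Next to a gap, this has probability about $e^{-s(a^r+b^r)}$, which is too large.

The second singles out $r=2$. For large $s$, the divergence between $w_s(\cdot|0)$ and $w_s(\cdot|x)$ is about $s|x|^r$. If it is accumulated in many small refinements, it is comparable to the quadratic variation of the log--likelihood ratio. The sensitivity of that ratio to the reproduction is proportional to $|x|^{r-1}$. Hence $|x|^r$ must be comparable to $|x|^{2r-2}$ for small $x$.

The third singles out the Gaussian law. For $r=2$, the partition function $Z_s$ is entire, and refinability makes it a divisor of $Z_{s'}$ for $s<s'$. Its complex zeros therefore cannot move as $s$ varies. Since $Z_s\to1$ as $s\to0$, there are none.

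For $r=1$ the mechanism is different. The support of $q_s$ must be an interval, and the atoms of $q_s$ cannot move. Together, these facts force a constant hazard rate on each side of the median.

\medskip\noindent
{\it Comparison to Earlier Methods}\medskip

The closest earlier work on the structure of $q_s$ is that of Rose \cite{Rose94}. He used analyticity to show that, for squared error, $q_s$ is discrete unless the Shannon lower bound is tight. The last step in our proof of Theorem \ref{local} is a form of his argument. Deducing normality from the absence of zeros goes back to Cram\'er's decomposition theorem, and the link between sufficiency and independent increments is familiar from exponential families of processes \cite{KS97}. For absolute error we use the differential equations that underlie the computations of Tan and Yao \cite{TY75}.

One case in the proof of Lemma \ref{interval} combines a local form of the asymptotic tightness of the Shannon lower bound \cite{LZ94} with a known property of generalized Gaussian laws \cite{DBPS18}. That argument needs a density. The martingale argument does not.

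\section{Examples}

\subsection{Uniform and Laplacian Sources and Quadratic Distortion}

If $P$ has a Gaussian convolution factor, its characteristic function decays at a Gaussian rate. Hence $D_c=0$ for the uniform, Laplacian, exponential and Gamma sources. By Theorem \ref{local} and the lower semicontinuity of $L$, each of them has a strictly positive rate loss on an open dense set of pairs $(D_1,D_2)$.

\subsection{Gaussian Mixtures}

Let $X=V+N$, where $V$ is bounded and non--constant, and $N\sim\mathcal{N}(0,v)$ is independent of $V$. Then $D_c=v$. Under squared error, the interior of the set of refinable pairs is exactly $\{D_2<D_1<v\}$. The failure found in \cite{CB97} thus occurs for every such mixture, and we know where it starts.

\subsection{Discrete Sources}

Let $\calX=\{-1,0,1\}$ and $r=2$. The proof of Lemma \ref{gap} shows that, whatever the three probabilities, refinement from slope $s$ to slope $\theta s$ fails for each $\theta\in(1,3)$ and all large $s$. Under Hamming distortion, the same source is successively refinable.

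For $r=1$, sources with atoms do give further examples. Consider the two--sided geometric laws, proportional to $e^{-s|x|}$ on the integers. Their characteristic functions are $1/(1+B_su)$, where $u=1-\cos\omega$ and $B_s$ decreases in $s$. For $s<s'$,
\[
\frac{1+B_{s'}u}{1+B_su}=\frac{B_{s'}}{B_s}+\left(1-\frac{B_{s'}}{B_s}\right)\frac1{1+B_su}
\]
is again a characteristic function. Integer reproductions suffice, since conditional medians may be taken to be integers. These sources therefore meet the discrete Shannon lower bound through a Markov chain of test channels. So the hypothesis of Theorem \ref{main}(c) cannot be dropped.

\subsection{A Singular Vector Source}

Let $X\in\reals^2$ have independent coordinates, one Gaussian and one equally likely to be $\pm1$, and let $r=2$. Coding the coordinates separately at a common slope is optimal, and each coordinate can be refined. Thus $X$ is successively refinable, although it has no atoms and is not Gaussian. Its support lies on the variety $x_2^2=1$, so Theorem \ref{vector} needs some hypothesis on the support.

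\section{Conclusion}

We have classified the successively refinable real sources for all power distortions with $r>1$, and the atomless ones for $r=1$. Although every source is nearly successively refinable \cite{LB01}, exact refinability under squared error characterizes the Gaussian source among all sources with more than two values.

We have not classified sources with atoms for $r=1$, or vector sources supported on analytic varieties. The examples show that both classes contain further solutions. The range $r<1$, sources with memory, and an explicit relation between $\delta$ and $\epsilon$ in Corollary \ref{stable} also remain open.

\section*{Appendix}

\subsection*{A. Preliminaries}

By (\ref{kkt}), $\lambda_s$ gives mass at most $e^s$ to every ball of radius one. Hence $c_s$ is continuous, and $c_s=1$ on the whole support of $q_s$. Also, $Z_s$ is continuous, $0<Z_s\le1$, and $x\mapsto w_s(\cdot|x)$ is continuous in total variation.

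\begin{lemma}
\label{basic}
\begin{itemize}
\item[(a)] The family of all optimal laws is tight. If $s_j\to s>0$, then every weak limit point of $q_{s_j}$ is $s$--optimal.
\item[(b)] For $x\in\calX$, $Z_s(x)$ does not depend on the choice of $q_s$, and is continuous in $s$.
\item[(c)] As $s\to\infty$, the distortion of an $s$--optimal $Y$ tends to zero, $q_s\to P$ weakly, and $\ln Z_s(x)=o(s)$ for each $x\in\calX$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
Let $\Phi(s)=\min_D[R(D)+sD]$. It is concave, and so continuous for $s>0$. Since $\Phi(s)\le sD_{\max}$, optimal distortions are at most $D_{\max}$, which gives tightness. Lower semicontinuity gives the rest of (a).

By strict concavity of the logarithm, two maximizers of $\bE\ln Z_s(X)$ have the same $Z_s$ almost everywhere, and hence on $\calX$. Together with (a), this gives (b).

Finally, $\Phi(s)/s\to0$, because $R(D)<\infty$ for all $D>0$. So the distortion tends to zero and $q_s\to P$. For $x\in\calX$, the $q_s$--mass of the $\epsilon$--ball around $x$ is then bounded away from zero for large $s$. Thus $\liminf s^{-1}\ln Z_s(x)\ge-\epsilon^r$ for every $\epsilon>0$.
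\end{IEEEproof}

In particular, if $q_s$ is unique for every $s$, then it is weakly continuous in $s$.

\begin{lemma}
\label{mart}
If $X$ is successively refinable and $s<s'$, then there is a Markov chain $X\to Y'\to Y$ with $Y$ $s$--optimal and $Y'$ $s'$--optimal. For any such chain, let $K(\cdot|y')$ be the law of $Y$ given $Y'=y'$, and let $\rho_y$ be the law of $Y'$ given $Y=y$. Then
\begin{equation}
\label{forward}
w_s(\cdot|x)=\int K(\cdot|y')\,w_{s'}(\dd y'|x)\quad\mbox{for all }x\in\calX,
\end{equation}
and, for $q_s$--almost every $y$,
\begin{equation}
\label{backward}
e^{-s|x-y|^r}Z_{s'}(x)=Z_s(x)\int e^{-s'|x-y'|^r}\rho_y(\dd y')\quad\mbox{for all }x\in\calX.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $D_1\ge D_2$ be distortions of optimal reproductions for $s$ and $s'$. They are positive by (\ref{channel}). If $D_1=D_2$, take $Y=Y'$. If $D_1=D_{\max}$, take $Y$ constant. Otherwise, use the refinability of $(D_1,D_2)$.

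The Markov property gives (\ref{forward}) for almost every $x$, and continuity extends it to $\calX$. Taking densities with respect to $q_s$ gives (\ref{backward}), first on a countable dense subset of $\calX$, and then on $\calX$ by continuity.
\end{IEEEproof}

\subsection*{B. Sufficiency in Theorems \ref{main} and \ref{vector}}

The scalar Gaussian and Laplacian cases are in \cite{EC91}. For a Gaussian vector, reverse water--filling assigns distortion $\min\{\sigma_i^2,1/(2s)\}$ to the $i$th principal component. This is monotone in $s$, so the components can be refined separately.

Now let $\calX=\{x_0,x_1\}$ and $\pi=P(\{x_1\})$. Let $h_2$ be the binary entropy function, and define
\[
\delta(t)=\min_y[(1-t)|x_0-y|^r+t|x_1-y|^r],\qquad \phi_s=-h_2+s\delta.
\]
In terms of the posterior probability $T$ of $x_1$, $s$--optimality means minimizing $\bE\phi_s(T)$ over laws on $[0,1]$ with mean $\pi$.

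Let $C_s$ be the set where $\phi_s$ equals its convex envelope $\bar\phi_s$. It is closed and contains $0$ and $1$. Since $\delta$ is concave, $\bar\phi_{s'}-(s'-s)\delta$ is a convex minorant of $\phi_s$ for $s<s'$. Hence $C_{s'}\subset C_s$. The smallest interval that contains $\pi$ and has endpoints in $C_s$ therefore grows with $s$.

The law $\tau_s$ with mean $\pi$ on these endpoints is optimal for $s$. So are the limits $\tau_{s-}$ and $\tau_{s+}$, and their mixtures. As $s$ varies, these mixtures are totally ordered in the convex order, and their distortions cover $(0,D_{\max})$. Any two of them can be coupled as a martingale $(T_1,T_2)$ \cite{Strassen65}. Setting $\Pr\{X=x_1|T_1,T_2\}=T_2$, and letting $Y_i$ be a minimizer in $\delta(T_i)$, gives zero rate loss.

\subsection*{C. Proofs of Theorems \ref{vector} and \ref{local}}

Let $r=2$. Then $Z_s$ extends to the entire function
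\[
Z_s(z)=\int\exp\Big\{-s\sum_j(z_j-y_j)^2\Big\}q_s(\dd y),\qquad
|Z_s(z)|\le e^{s|\mathrm{Im}\,z|^2}.
\]
Since $\calX$ is a set of uniqueness, Lemma \ref{basic}(b) determines $Z_s$ everywhere. So $q_s$ is unique and weakly continuous. By Vitali's theorem, $Z_s$ is continuous in $s$, locally uniformly on $\mathbb{C}^n$. By tightness, $Z_s\to1$ locally uniformly as $s\to0$.

Both sides of (\ref{backward}) extend to entire functions, so that identity holds on $\mathbb{C}^n$. Consequently, whenever the chain of Lemma \ref{mart} exists for $s<s'$,
\begin{equation}
\label{zeros}
Z_s(z)=0\ \Longrightarrow\ Z_{s'}(z)=0 .
\end{equation}

\medskip\noindent
{\it Necessity in Theorem \ref{vector}.}
Fix $s'>0$ and $v\in\reals^n$. The functions $t\mapsto Z_s(tv)$, $t\in\mathbb{C}$, do not vanish at $t=0$. There are arbitrarily large circles centered at zero on which $Z_{s'}(tv)\ne0$. By (\ref{zeros}), no $Z_s(tv)$ with $s\le s'$ vanishes on such a circle. By the argument principle, the number of zeros inside is continuous in $s\in(0,s']$. It is zero for small $s$, and hence also for $s=s'$.

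Thus $Z_{s'}(tv)$ has no zeros and has order at most two. By Hadamard's theorem, it is the exponential of a polynomial of degree at most two. Let $\mu(\dd y)=e^{-s'|y|^2}q_{s'}(\dd y)$. Since
\[
\int e^{2s't\langle v,y\rangle}\mu(\dd y)=e^{s't^2|v|^2}Z_{s'}(tv),
\]
every one--dimensional projection of $\mu$ is a multiple of a Gaussian law, possibly degenerate. The same is then true of $\mu$. Therefore the probability measure $q_{s'}=e^{s'|y|^2}\mu$ is Gaussian. By Lemma \ref{basic}(c), $P$ is a weak limit of Gaussian laws, and so it is Gaussian. \hfill$\blacksquare$

\medskip\noindent
{\it Proof of Theorem \ref{local}.}
If $D_2<D_1\le D_c$, write $X=Y_1+N_1+N_2$ with independent terms, where $N_1$ and $N_2$ are centered Gaussian with variances $D_1-D_2$ and $D_2$. Then $Y_1$ and $Y_2=Y_1+N_1$ meet the Shannon lower bound and form the required chain.

For the second assertion, note that the $s$--optimal distortion $D(s)$ is unique, since $q_s$ is. It is the derivative of the concave function $\Phi$, and so it is continuous. If $D(s)=D(s')$ with $s\ne s'$, then one joint law has the form (\ref{channel}) for both slopes. Taking cross--ratios gives $(x-x')(y-y')=0$ for all $x,x'\in\calX$ and all $y,y'$ in the support of $q_s$. Then $Y$ is constant and $D(s)=D_{\max}$. Hence $s\mapsto D(s)$ is a homeomorphism from an interval onto $(0,D_{\max})$.

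Suppose that the assertion fails, and write $D_2=D(s_2)$. Then there is an open interval $\Sigma$ on which $\max\{D_2,D_c\}<D(s)<D_{\max}$, such that (\ref{zeros}) holds with $s'=s_2$ for a dense set of $s\in\Sigma$. By Hurwitz's theorem, it holds for all $s\in\Sigma$. The zeros of $Z_s$ thus lie in a fixed discrete set. By the argument principle, their multiplicities are constant on $\Sigma$. For $s<s'$ in $\Sigma$, Hadamard's theorem now shows that $Z_{s'}/Z_s$ is the exponential of a real polynomial of degree at most two.

Let $\mu_s$ be the image of $e^{-sy^2}q_s(\dd y)$ under $y\mapsto2sy$. Its two--sided Laplace transform is $e^{sz^2}Z_s(z)$. The transforms of $\mu_{s'}$ and $\mu_s$ therefore have a ratio $\exp\{Az^2+Bz+C\}$.

Suppose that $A=0$. Then $\mu_{s'}$ is a multiple of a translate of $\mu_s$. Given $X=x$, the law of $2sY$ is proportional to $e^{xu}\mu_s(\dd u)$. So the two channels differ only by an affine change of the output, and have the same mutual information. This contradicts $D(s')<D(s)$.

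Hence $A\ne0$, and one of the two measures has a nondegenerate Gaussian convolution factor. For the corresponding slope, which we call $s$, the support of $q_s$ is $\reals$. Then $c_s\equiv1$, and uniqueness of Laplace transforms gives $\lambda_s(\dd x)=\sqrt{s/\pi}\,\dd x$. This means that $X-Y\sim\mathcal{N}(0,1/(2s))$ independently of $Y$. So $D(s)=1/(2s)\le D_c$, a contradiction. \hfill$\blacksquare$

\subsection*{D. Necessity in Theorem \ref{main}(a) and (b)}

Let $r>1$, and let $X$ be successively refinable with at least three points in its support. By Lemma \ref{gap} below, $\calX$ is an interval. By Lemma \ref{interval}, $r=2$. By Theorem \ref{vector}, $X$ is then Gaussian. It remains to prove the two lemmas.

\begin{lemma}
\label{gap}
If $r>1$, $X$ is successively refinable, and $\calX$ has at least three points, then $\calX$ is an interval.
\end{lemma}

\begin{IEEEproof}
Otherwise, after a reflection if needed, there are $x_1<x_2<x_3$ in $\calX$ with $(x_1,x_2)\cap\calX=\emptyset$. Put $a=x_2-x_1$ and $b=x_3-x_2$. Choose $\theta>1$ with $a^r+\theta b^r<(a+b)^r$, and then $\epsilon\in(0,a/2)$ so small that
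\begin{equation}
\label{choice}
(a+\epsilon)^r<\theta(a-\epsilon)^r,\qquad
(a+\epsilon)^r+\theta(b+\epsilon)^r<(a+b-\epsilon)^r .
\end{equation}
For $y\in[x_1+\epsilon,x_2-\epsilon]$, superadditivity of $t\mapsto t^r$ gives
\[
c_s(y)\le e^{-s\epsilon^r}[c_s(x_1)+c_s(x_2)]\le2e^{-s\epsilon^r}.
\]
So $q_s$ has no mass in this interval when $s$ is large.

Apply Lemma \ref{mart} with $s'=\theta s$. Let $\Pr_x$ denote the law $w_{s'}(\dd y'|x)K(\dd y|y')$. Put $A=[x_1-\epsilon,x_1+\epsilon]$ and $B=(x_2-\epsilon,\infty)$. By (\ref{forward}) and Lemma \ref{basic}(c), as $s\to\infty$,
\[
\Pr\nolimits_{x_2}\{Y\in A\}\ge e^{-s(a+\epsilon)^r-o(s)},\qquad
\Pr\nolimits_{x_2}\{Y'\notin B\}\le e^{-\theta s(a-\epsilon)^r+o(s)} .
\]
By the first inequality in (\ref{choice}), the lower bound also holds for the event $\{Y\in A,\,Y'\in B\}$.

The function $|x_3-y'|^r-|x_2-y'|^r$ decreases in $y'$. So on $\{Y'\in B\}$, the density of $\Pr_{x_3}$ with respect to $\Pr_{x_2}$ is at least $e^{-\theta s(b+\epsilon)^r-o(s)}$. Therefore,
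\[
w_s(A|x_3)\ge\exp\{-s[(a+\epsilon)^r+\theta(b+\epsilon)^r]-o(s)\}.
\]
But (\ref{channel}) gives $w_s(A|x_3)\le e^{-s(a+b-\epsilon)^r+o(s)}$. This contradicts the second inequality in (\ref{choice}).
\end{IEEEproof}

\begin{lemma}
\label{interval}
If $r>1$, $X$ is successively refinable, and $\calX$ is an interval, then $r=2$.
\end{lemma}

\begin{IEEEproof}
After an affine change of variable, $[-1,1]\subset\calX$. We distinguish two cases. The second is needed only because the definition supplies chains of length two, which can be concatenated when the optimal laws are unique.

\medskip\noindent
{\it Case 1: $q_s$ is unique for every $s$.}

Define $G_x(y)=|y|^r-|y-x|^r$. Its derivative is positive for $x>0$ and negative for $x<0$. The ratio $|G_{-1}'|/G_1'$ is continuous and tends to $1$ at $\pm\infty$. So there is $\gamma\in(0,1]$ with
\begin{equation}
\label{comp}
\gamma\le|G_{-1}'(y)|/G_1'(y)\le1/\gamma\quad\mbox{for all }y.
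\end{equation}
As $x\downarrow0$, the ratio $G_x'/G_1'$ tends to zero uniformly on $[-2,2]$, and it is $O(x)$ uniformly outside. So there is $x_0\in(0,1)$ with
\begin{equation}
\label{small}
G_x'(y)/G_1'(y)\le\gamma/2\quad\mbox{for all $y$ and all }x\in(0,x_0].
\end{equation}
Let $g(t)=e^t-1-t$. Below, $C$ denotes finite constants that depend only on $r$.

{\it Step 1: the martingales.}
Put $a_s(x)=\ln[Z_s(x)/Z_s(0)]$ for $|x|\le1$. By Lemma \ref{basic}, it is continuous in $s$ and is $o(s)$. For each large $\sigma$, choose a partition $\sigma=s_0<\dots<s_N=2\sigma$ so fine that
\begin{equation}
\label{mesh}
\big|(s_{k+1}-s_k)G_{\pm1}(y)-a_{s_{k+1}}(\pm1)+a_{s_k}(\pm1)\big|\le1
\end{equation}
for all $k<N$ and $|y|\le1$.

Draw $Y_N$ from $w_{s_N}(\cdot|0)$, and generate $Y_{N-1},\ldots,Y_0$ in turn by the kernels of Lemma \ref{mart}. Until the end of Case 1, expectations refer to this law. Let $\calF_k$ be generated by $Y_0,\ldots,Y_k$. If we start instead from $w_{s_N}(\cdot|x)$, then by (\ref{forward}) the new law has density $e^{\ell_k(x)}$ on $\calF_k$, where
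\[
\ell_k(x)=s_kG_x(Y_k)-a_{s_k}(x).
\]
Hence $e^{\ell_k(x)}$ is a martingale with mean one, for each $x\in[-1,1]$.

Let $Y^*=\max_k|Y_k|$ and $\epsilon\in(0,1)$. For $y\ge\epsilon$ we have $G_\epsilon(y)=G_{-\epsilon}(-y)\ge\epsilon y^{r-1}$. The maximal inequality, applied with $x=\pm\epsilon$, gives
\[
\Pr\{Y^*\ge y\}\le2\exp\{-\sigma\epsilon y^{r-1}+o(\sigma)\},
\]
uniformly in $y\ge\epsilon$. We can therefore choose $\epsilon_\sigma\downarrow0$ so slowly that
\begin{equation}
\label{tail}
\bE\big[(1+(Y^*)^{r-1})\,1\{Y^*>\epsilon_\sigma\}\big]\to0 .
\end{equation}
Let $T$ be the first $k$ with $|Y_k|>\epsilon_\sigma$, and let $T=N$ if there is none. For a sequence $V=(V_k)$, write
\[
\langle V\rangle=\frac1\sigma\,\bE\sum_{k<T}V_k .
\]
Since $|G_x(y)|\le C(1+|y|^{r-1})$, (\ref{tail}) implies that $\bE\ell_0(x)=-\sigma|x|^r+o(\sigma)$ and $\bE\ell_T(x)=-2\sigma|x|^r+o(\sigma)$. The increments $W_k(x)=\ell_{k+1}(x)-\ell_k(x)$ satisfy $\bE[e^{W_k(x)}|\calF_k]=1$. It follows that, as $\sigma\to\infty$,
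\begin{equation}
\label{total}
\langle g(W(x))\rangle=-\langle W(x)\rangle\to|x|^r .
\end{equation}

{\it Step 2: estimates for one increment.}
Condition on $\calF_k$, on the event $\{k<T\}$, and denote the conditional expectation by $\bE_k$. Let $M_k$ be a conditional median of $Y_{k+1}$, and define
\[
\xi_k(x)=s_{k+1}[G_x(Y_{k+1})-G_x(M_k)],\qquad \zeta_k=|\xi_k(1)|.
\]
We drop the index $k$ from $W$, $\xi$ and $\zeta$. We have $W(x)=\xi(x)+m(x)$, where $m(x)$ is $\calF_k$--measurable. Since $G_x$ is monotone, $m(x)$ is a conditional median of $W(x)$. We claim that
\begin{align}
\bE_kg(W(x))&\le\bE_kg(\xi(x)),\label{i1}\\
\bE_k\min\{\xi(x)^2,1\}&\le C\,\bE_kg(W(x)),\label{i2}\\
\bE_kg(\gamma\zeta)&\le C\,\bE_k[g(W(1))+g(W(-1))].\label{i3}
\end{align}

The right side of (\ref{i1}) exceeds the left side by $g(-m(x))\ge0$, because $\bE_ke^{W(x)}=1$.

For (\ref{i2}), note that $|W(x)|\ge|m(x)|$ with conditional probability at least $1/2$. Hence $\bE_k\min\{\xi(x)^2,1\}\le6\,\bE_k\min\{W(x)^2,1\}$. Now use $\min\{t^2,1\}\le e\,g(t)$.

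For (\ref{i3}), Markov's inequality gives $m(\pm1)\le\ln2$. By (\ref{mesh}), both numbers $s_{k+1}[G_{\pm1}(M_k)-G_{\pm1}(Y_k)]$ are then at most $2$. They have opposite signs, and comparable magnitudes by (\ref{comp}). Hence
\begin{equation}
\label{median}
s_{k+1}|G_{\pm1}(M_k)-G_{\pm1}(Y_k)|\le2/\gamma,\qquad |m(\pm1)|\le C_1:=1+2/\gamma .
\end{equation}
By (\ref{comp}) again, $\max\{W(1),W(-1)\}\ge\gamma\zeta-C_1$. So if $\gamma\zeta\ge C_1+1$, then $g(\gamma\zeta)\le C[g(W(1))+g(W(-1))]$. Otherwise, $g(\gamma\zeta)\le C\min\{\zeta^2,1\}$, and (\ref{i2}) applies. This proves (\ref{i3}).

{\it Step 3: comparing exponents.}
By (\ref{total}) and (\ref{i3}), $\limsup_\sigma\langle g(\gamma\zeta)\rangle\le C$. Fix $x\in(0,x_0]$ and $A>0$. On $\{k<T,\ \zeta\le A\}$, (\ref{median}) shows that $G_1(M_k)$ and $G_1(Y_{k+1})$ are within $O(1/\sigma)$ of $G_1(Y_k)$. So $M_k$ and $Y_{k+1}$ tend to zero uniformly on this event. Since $G_x'(0)/G_1'(0)=x^{r-1}$, we have there, uniformly,
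\begin{equation}
\label{linear}
|\xi(x)|=(x^{r-1}+o(1))\,\zeta .
\end{equation}
On $\{\zeta>A\}$, (\ref{small}) gives $g(\xi(x))\le g(\gamma\zeta/2)\le\eta(A)g(\gamma\zeta)$, where $\eta(A)\to0$ as $A\to\infty$. Also, $g(ut)\le u^2g(t)$ for $t\ge0$ and $|u|\le1$. Combining these facts with (\ref{total}) and (\ref{i1}), we get
\begin{equation}
\label{upper}
x^r\le\gamma^{-2}x^{2r-2}\liminf_{\sigma\to\infty}\langle g(\gamma\zeta)1\{\zeta\le A\}\rangle+C\eta(A).
\end{equation}
Letting $A\to\infty$ gives $x^r\le Cx^{2r-2}$ for all $x\in(0,x_0]$. Hence $r\le2$.

Next, fix $A$ with $C\eta(A)<x_0^r$, and use (\ref{upper}) at $x=x_0$. Since $g(\gamma\zeta)/\zeta^2$ is bounded on $(0,A]$, we obtain
\[
v:=\liminf_{\sigma\to\infty}\langle\zeta^21\{\zeta\le A\}\rangle>0 .
\]
For all $x\in(0,x_0]$ with $x^{r-1}A<1$, (\ref{total}), (\ref{i2}) and (\ref{linear}) now give $vx^{2r-2}\le Cx^r$. Hence $r\ge2$.

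\medskip\noindent
{\it Case 2: $q_s$ is not unique for some $s$.}

We show that this case cannot occur.

{\it Step 1: $P$ has a density somewhere.}
Let $k_s(x)=e^{-s|x|^r}$, and let $\beta\ne0$ be the difference of two $s$--optimal laws. The function $c_s$ is differentiable, and its derivative is nonzero outside the interior of $\calX$. So $\beta$ is carried by that interior. By Lemma \ref{basic}(b), $\beta*k_s=0$ on $\calX$.

If $r$ were an even integer, then $\beta*k_s$ would be real analytic and would vanish on $\reals$. The Fourier transform $\hat k_s$ is entire and so has isolated zeros. This would give $\beta=0$. Thus $r$ is not an even integer.

The function $k_s$ is smooth away from zero, decays rapidly with all its derivatives, and equals $1-s|x|^r+\frac12s^2|x|^{2r}-\cdots$. Hence $\hat k_s(\omega)$ has a termwise differentiable asymptotic expansion in the powers $|\omega|^{-1-jr}$, $j\ge1$. The leading coefficient is $2s\Gamma(r+1)\sin(\pi r/2)\ne0$. Convolution with $k_s$ is therefore an elliptic operator of order $-1-r$. By elliptic regularity \cite[Section 18.1]{Hormander85}, a tempered distribution $u$ is smooth on every open set where $u*k_s$ is smooth.

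It follows that $\beta$ is a nonzero smooth function in the interior of $\calX$. So $c_s=\lambda_s*k_s$ equals $1$ on some open interval in $\calX$, and $\lambda_s$ is smooth there. Hence $P=Z_s\lambda_s$ has a continuous positive density $p$ on a neighborhood of some nondegenerate compact interval $I$.

{\it Step 2: high resolution on $I$.}
Now let $s\to\infty$. Put $\bar k_s=k_s/\int k_s$ and $f_s=q_s*\bar k_s$. Integrate (\ref{kkt}) against $p(y)\,\dd y$ over a slightly larger interval $I'$. Since $(p1_{I'})*\bar k_s\to p$ uniformly on $I$, this gives $\limsup\int_Ip^2/f_s\le P(I')$, and $I'$ can be shrunk to $I$. Also, $\int_If_s\to P(I)$ by Lemma \ref{basic}(c). Therefore $\int_I(p-f_s)^2/f_s\to0$, and so $\int_I|p-f_s|\to0$.

The optimal joint law of $(X,Y)$ and the law $q_s(\dd y)\bar k_s(x-y)\,\dd x$ have the same channel $w_s$. Their restrictions to $\{x\in I\}$ thus differ by $o(1)$ in total variation. Under both laws, the events $\{x\in I\}$ and $\{y\in I\}$ differ with probability $o(1)$. Let $\nu$ be the law with density $\bar k_1$. We conclude that, conditionally on $X\in I$, the joint law of $s^{1/r}(X-Y)$ and $Y$ is within $o(1)$, in total variation, of a product whose first factor is $\nu$.

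Fix $\theta>1$, and apply this to both reproductions in the chain $X\to Y'\to Y$ with $s'=\theta s$. By the Markov property, $(s')^{1/r}(X-Y')$ is asymptotically independent of the pair $(Y',Y)$, given $X\in I$. Moreover,
\[
s^{1/r}(X-Y)=\theta^{-1/r}(s')^{1/r}(X-Y')+s^{1/r}(Y'-Y).
\]
The last term is tight, because the other two are. Passing to a subsequence, we find that $\nu$ is the convolution of its dilation by $\theta^{-1/r}$ with some law.

This holds for all $\theta>1$. So $\nu$ is self--decomposable, and hence infinitely divisible \cite[Section 15]{Sato99}. An infinitely divisible law that integrates $e^{\alpha|x|\ln|x|}$ for all $\alpha>0$ is Gaussian \cite[Theorem 26.1]{Sato99}. Since $r>1$, this applies to $\nu$, and so $r=2$. This contradicts Step 1.
\end{IEEEproof}

\subsection*{E. Necessity in Theorem \ref{main}(c)}

Let $r=1$, and let $X$ be successively refinable with no atoms. Then $c_s$ is continuously differentiable and satisfies
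\begin{equation}
\label{ode}
c_s''=s^2c_s-2s\lambda_s
\end{equation}
in the sense of distributions.

Off $\calX$, $c_s$ is strictly convex and has no maximum. So $q_s$ is carried by $\calX$, and $Z_s''=s^2Z_s$ off $\calX$. On each complementary interval, a bounded solution of this equation is determined by its boundary values. By Lemma \ref{basic}(b), $Z_s$ is unique on $\reals$. So $q_s$ is unique and weakly continuous. Let $f_s=\frac s2Z_s$, which is a probability density.

{\it Step 1: the support of every optimal law is an interval.}
Suppose that $a<b$ are in the support of $q_{s'}$, and $q_{s'}((a,b))=0$. Then $c_{s'}'(a)=c_{s'}'(b)=0$, and (\ref{ode}) gives $P((a,b))>0$. As $P$ has no atoms, we can choose $x_1<x_2<x_3<x_4$ in $\calX\cap(a,b)$.

For $s<s'$ close to $s'$, $q_s$ charges both $(-\infty,x_1)$ and $(x_4,\infty)$. Choose points $y_-$ and $y_+$ in these two sets for which (\ref{backward}) holds and $\rho_{y_\pm}((a,b))=0$. On $(a,b)$, the corresponding integrals in (\ref{backward}) have the form $\alpha_\pm e^{-s'x}+\beta_\pm e^{s'x}$. Dividing the two identities, we get, for some $\kappa>0$,
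\[
\kappa e^{2sx}(\alpha_-+\beta_-e^{2s'x})=\alpha_++\beta_+e^{2s'x},\qquad x=x_1,\ldots,x_4 .
\]
A nontrivial combination of four distinct real exponentials has at most three real zeros. This is a contradiction.

{\it Step 2: the source has a density.}
Let $J_s$ be the interior of the support of $q_s$. On $J_s$ we have $c_s=1$, so (\ref{ode}) gives $\lambda_s(\dd x)=\frac s2\dd x$. That is, $P$ has density $f_s$ on $J_s$.

Let $J$ be the interior of the convex hull of $\calX$. By Step 1 and Lemma \ref{basic}(c), each point of $J$ belongs to $J_s$ for large $s$. Thus $P$ has a positive, locally Lipschitz density $p$ on $J$. It is differentiable outside a countable set, because the corners of $f_s$ are exactly the atoms of $q_s$.

Put $\bar F(x)=\Pr\{X>x\}$. We claim that
\begin{equation}
\label{match}
p(x)=f_s(x),\qquad \bar F(x)=\int_x^\infty f_s\qquad\mbox{for }x\in J_s .
\end{equation}
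It remains only to compare the masses beyond $b=\sup J_s$, when $b$ is finite. From $c_s(b)=1$ and $c_s'(b)=0$, we get $\int_b^\infty e^{-s(x-b)}\lambda_s(\dd x)=1/2$. Since $Z_s(x)=Z_s(b)e^{-s(x-b)}$ for $x\ge b$, this says that $\bar F(b)=Z_s(b)/2=\int_b^\infty f_s$.

{\it Step 3: atoms leave corners.}
Suppose that $q_s$ has an atom at $x\in J$ and is not concentrated there. Choose $s'>s$ with $x\in J_{s'}$, and $y\ne x$ satisfying (\ref{backward}). For $t$ near $x$,
\[
\frac2{s'}\,p(t)=e^{s|t-y|}\cdot Z_s(t)\cdot\int e^{-s'|t-y'|}\rho_y(\dd y').
\]
All three factors are positive. At $t=x$, the first is smooth, the derivative of the second jumps strictly down, and the derivative of the third can only jump down. So $p$ is not differentiable at $x$.

{\it Step 4: the hazard rate is constant.}
Let $m$ be the median of $X$. Let $x\in J$, $x>m$, be a point where $p$ is differentiable. The set $\Sigma=\{s:x\in J_s\}$ consists of those $s$ for which $q_s$ charges both sides of $x$. It is nonempty, and open by weak continuity. Its infimum $\sigma$ is positive, since $p(x)=f_s(x)\le s/2$ on $\Sigma$. Hence $\sigma\notin\Sigma$.

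Letting $s\downarrow\sigma$ within $\Sigma$, we see that both equalities in (\ref{match}) hold at $x$ for $s=\sigma$. Since $\bar F(x)<1/2$, $q_\sigma$ is not carried by $[x,\infty)$. As $\sigma\notin\Sigma$, it is carried by $(-\infty,x]$. By Step 3, it has no atom at $x$.

Therefore $f_\sigma(t)=p(x)e^{-\sigma(t-x)}$ for $t\ge x$, which gives $\sigma=p(x)/\bar F(x)$. Also, since $q_\sigma$ has no atom at $x$, weak convergence gives
\[
p'(x)=f_s'(x)=-\frac{s^2}2\int\mathrm{sgn}(x-y)\,e^{-s|x-y|}q_s(\dd y)\ \longrightarrow\ -\sigma p(x)
\]
as $s\downarrow\sigma$ within $\Sigma$. Thus $p'=-p^2/\bar F$ at $x$, that is, $(p/\bar F)'(x)=0$.

This holds for all but countably many $x>m$ in $J$, and $p/\bar F$ is locally Lipschitz. So $p/\bar F$ equals $\theta:=2p(m)$ there, and $\bar F(x)=\frac12e^{-\theta(x-m)}$. Since $P$ has no atoms, $J$ is unbounded to the right. The same argument applies to the left of $m$, with the same $\theta$. Hence $X$ is Laplacian. \hfill$\blacksquare$

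\subsection*{F. Proof of Corollary \ref{stable}}

Suppose that the claim fails for a sequence of sources $X_j$ with $\delta_j\to0$. By the fourth moment bound, we can pass to a subsequence and couple the sources so that $X_j\to X$ in mean square. The limit has unit variance.

Let $D'<D$, let $Y$ attain $R_X(D')$, and make $Y$ conditionally independent of $X_j$ given $X$. For large $j$, $Y$ reproduces $X_j$ within distortion $D$, and $I(X_j;Y)\le R_X(D')$. Letting $D'\uparrow D$ gives $\limsup_jR_{X_j}(D)\le R_X(D)$.

Fix $D_2<D_1<1$. The triples that attain $L(D_1,D_2)$ for $X_j$ are tight. By lower semicontinuity, any weak limit shows that $(D_1,D_2)$ is refinable for $X$. By Theorem \ref{main}(a), $X$ is Gaussian or two--valued, which contradicts the choice of the $X_j$. \hfill$\blacksquare$

\end{document}
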